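\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lp}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Line transversals to disjoint balls]{Line transversals to disjoint balls: two geometric permutations for equal radii, and Hadwiger number $2d-1$ in general}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that four or more disjoint congruent balls in $\mathbb{R}^d$ have at most two geometric permutations. This settles a conjecture of Ha, Cheong, Goaoc, and Yang. For disjoint balls of arbitrary radii we prove Hadwiger's transversal theorem with the constant $2d-1$. Both bounds are best possible.
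\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $B_1,\dots,B_n$ be pairwise disjoint closed balls in $\R^d$. A \emph{transversal} is a line that meets all of them. An oriented transversal meets the balls in a linear order. This order, identified with its reverse, is a \emph{geometric permutation}. An oriented transversal is \emph{increasing} if it meets the balls in the order of their indices.

\begin{theorem}\label{thm:two}
For $d\ge2$ and $n\ge4$, the maximum number of geometric permutations of $n$ disjoint congruent balls in $\R^d$ is two. When there are two, they differ by the exchange of two consecutive balls.
\end{theorem}

\begin{theorem}\label{thm:hadwiger}
Let $B_1,\dots,B_n$ be disjoint balls of arbitrary radii in $\R^d$, $d\ge3$. If every $2d-1$ or fewer of them have an increasing transversal, then all of them have one. The number $2d-1$ cannot be lowered.
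\end{theorem}

Our proof of Theorem~\ref{thm:two} needs the radii to be exactly equal. We do not know whether the statement does.

\begin{question}
Is there $\gamma>1$ such that any five or more disjoint balls with radii in $[1,\gamma]$ have at most two geometric permutations?
\end{question}

Three disjoint unit discs can have three geometric permutations. For four or more discs, Theorem~\ref{thm:two} is due to Smorodinsky, Mitchell, and Sharir \cite{SMS00} and to Asinowski, Holmsen, Katchalski, and Tverberg \cite{AHKT03}. In higher dimensions, Katchalski, Suri, and Zhou \cite{KSZ03} obtained the bound four for large $n$. Cheong, Goaoc, and Na \cite{CGN05} obtained three for all $n$ and two for $n\ge9$. Ha, Cheong, Goaoc, and Yang \cite{HCGY16} reached $n\ge7$. They reduced the cases $n=4,5,6$ to their Conjecture~1, which says that four unit balls cannot be met in both of the orders $1234$ and $1342$. That conjecture is Lemma~\ref{lem:conj} below. The bound two for all $n\ge4$ also appears as a conjecture in \cite{CGG14}.

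The best constant in Theorem~\ref{thm:hadwiger} is called the Hadwiger number of disjoint balls. Hadwiger \cite{Had57} showed that it is three in the plane, even for disjoint convex sets. Holmsen, Katchalski, and Lewis \cite{HKL03} obtained the constant $12$ for congruent balls in $\R^3$. Cheong, Goaoc, Holmsen, and Petitjean \cite{CGHP08} obtained $2d$ for congruent balls in $\R^d$. Borcea, Goaoc, and Petitjean \cite{BGP08} extended this to arbitrary radii. Cheong, Goaoc, and Holmsen \cite{CGH09} showed that $2d-2$ is not enough, and left the two candidates $2d-1$ and $2d$. The new part of Theorem~\ref{thm:hadwiger} is the upper bound.

Both proofs compare two oriented transversals. A pair of balls gets the sign $+1$ if the two lines meet it in the same order, and $-1$ otherwise. One pattern of signs on four balls is excluded for all radii. More patterns are excluded for equal radii, and Theorem~\ref{thm:two} then follows by counting signs.

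For Theorem~\ref{thm:hadwiger} we take, for each $i$, an increasing transversal of the balls other than $B_i$. The linear dependences among the directions of these lines contain a sphere of dimension $d-1$. We construct an odd map on this sphere whose zeros are transversals of the whole family. Such a transversal may meet some pairs in the wrong order. The signs of the dependence, together with the excluded pattern, force these pairs to share a ball. A parity count then gives a zero with no wrong pair.

Related sign arguments appear in the work of Kitamura, Liu, Mati\'c, Radoi\v{c}i\'c, and Spomer \cite{KLMRS26} on touching cylinders. They test the signs of pairs against the signs of a linear dependence among directions, and they exclude small patterns by the triangle inequality. Lemma~\ref{lem:dependence} is our version of their Lemma~3.3(c). Lemma~\ref{lem:conj} resembles their Lemma~3.7, in which two relations are combined into a sum of nonnegative terms. Lemma~\ref{lem:four}(a) sharpens the distance lemma of \cite{HCGY16}, whose proof also uses the triangle inequality for unit normals. For congruent balls, Corollary~\ref{cor:cycle} can be deduced from \cite{CGN05,HCGY16}. The odd map is modelled on the topological Radon theorem \cite{BB79}. Pollack and Wenger \cite{PW90} used the Borsuk--Ulam theorem for hyperplane transversals. Apart from the Brouwer degree, we rely only on the convexity theorem of \cite{BGP08} and the example of \cite{CGH09}.

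\section{Lines and balls}\label{sec:lines}

We write $z_i$ for the center of $B_i$ and $r_i$ for its radius. A transversal with direction $u$ cuts the balls in disjoint chords, and the midpoint of the $i$-th chord is the projection of $z_i$. So the numbers $u\cdot z_i$ are distinct, and the balls are met in the order of these numbers.

\begin{theorem}[{\cite[Theorem~1]{BGP08}}]\label{thm:convex}
Let $u_1,\dots,u_k$ be directions of increasing transversals of a finite family of disjoint balls in $\R^d$. Then every nonzero combination of $u_1,\dots,u_k$ with nonnegative coefficients is the direction of a transversal of the family.
\end{theorem}

We need coordinates in two situations. The first is that of balls tangent to two skew lines.

\begin{lemma}\label{lem:skew}
Let $\ell,\ell'$ be skew lines in $\R^3$ with unit directions $u,v$, and let $B_1,\dots,B_n$ be balls tangent to both. There are numbers $\rho_i>0$ and angles $\alpha_i,\beta_i$ with the following property. For $i\ne j$ put $t=\rho_i\rho_j$, $\alpha=\alpha_i-\alpha_j$, and $\beta=\beta_i-\beta_j$. Then
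\begin{align}
\|z_i-z_j\|^2-(r_i+r_j)^2&=r_ir_j\big(t\sin^2\alpha+t^{-1}\sin^2\beta-2-2\cos\alpha\cos\beta\big),\label{eq:gap}\\
\big(u\cdot(z_i-z_j)\big)\big(v\cdot(z_i-z_j)\big)&=r_ir_j\big(t\sin^2\alpha-t^{-1}\sin^2\beta\big).\label{eq:order}
\end{align}
\end{lemma}

\begin{proof}
Scale so that the lines are at distance $2$. Choose orthonormal coordinates in which $\ell$ passes through $(0,0,1)$ with $u=(\cos\varphi,\sin\varphi,0)$, and $\ell'$ passes through $(0,0,-1)$ with $v=(\cos\varphi,-\sin\varphi,0)$. Here $0<\varphi<\pi/2$. Write $z_i=(\xi_i/\sin\varphi,\ \eta_i/\cos\varphi,\ \zeta_i)$. Tangency means
$$r_i^2=(\xi_i-\eta_i)^2+(\zeta_i-1)^2=(\xi_i+\eta_i)^2+(\zeta_i+1)^2 .$$
So $\zeta_i=-\xi_i\eta_i$ and $r_i=a_ib_i$, where $a_i=\sqrt{1+\xi_i^2}$ and $b_i=\sqrt{1+\eta_i^2}$. Put
$$\alpha_i=\arctan\xi_i,\qquad\beta_i=\arctan\eta_i,\qquad\rho_i=\frac{a_i}{b_i}\cot\varphi .$$
Then $\xi_i-\xi_j=a_ia_j\sin\alpha$ and $1+\xi_i\xi_j=a_ia_j\cos\alpha$. The same holds for $\eta$, $b$, and $\beta$. Hence
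$$U:=(\xi_i-\xi_j)^2\cot^2\varphi=r_ir_j\,t\sin^2\alpha,\qquad V:=(\eta_i-\eta_j)^2\tan^2\varphi=r_ir_j\,t^{-1}\sin^2\beta .$$
We have $u\cdot z_i=\xi_i\cot\varphi+\eta_i\tan\varphi$ and $v\cdot z_i=\xi_i\cot\varphi-\eta_i\tan\varphi$. So the left side of \eqref{eq:order} is $U-V$. The vector $q_i=(1,\xi_i,\eta_i,\xi_i\eta_i)$ has length $r_i$, and
$$q_i\cdot q_j=(1+\xi_i\xi_j)(1+\eta_i\eta_j)=r_ir_j\cos\alpha\cos\beta .$$
Now \eqref{eq:gap} follows from $\|z_i-z_j\|^2=U+V+\|q_i-q_j\|^2$.
\end{proof}

The second situation is that of unit balls met by one line. For disjoint unit balls put
$$\delta_{ij}=\|z_i-z_j\|^2-4\ge0\qquad(i\ne j).$$

\begin{lemma}\label{lem:lift}
Let a line with unit direction $u$ meet the unit balls $B_1,\dots,B_n$, and put $x_i=u\cdot z_i$. There are unit vectors $n_i$ in a Euclidean space and numbers $\eps_i\ge0$ such that
\begin{equation}\label{eq:lift}
(x_i-x_j)^2-\|n_i+n_j\|^2=\delta_{ij}+\eps_i+\eps_j\qquad(i\ne j).
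\end{equation}
\end{lemma}

\begin{proof}
Let $y_i$ be the vector from the nearest point of the line to $z_i$, and put $\eps_i=1-\|y_i\|^2$. Add new coordinates, with orthonormal basis $f_1,\dots,f_n$, and put $n_i=y_i+\sqrt{\eps_i}\,f_i$. For $i\ne j$ we have $\|n_i+n_j\|^2=2+2\,y_i\cdot y_j$ and $\|z_i-z_j\|^2=(x_i-x_j)^2+2-\eps_i-\eps_j-2\,y_i\cdot y_j$. These two equations give \eqref{eq:lift}.
\end{proof}

The left side of \eqref{eq:lift} is a value of the bilinear form
$$\lp{(x,y)}{(x',y')}=xx'-y\cdot y' .$$
Call $(x,y)$ \emph{forward} if $\|y\|\le x$. A sum of forward vectors is forward, by the triangle inequality. The product of two forward vectors is nonnegative, by the Cauchy--Schwarz inequality.

\section{Signs and inequalities}\label{sec:signs}

Let $\ell,\ell'$ be oriented transversals of a family of disjoint balls, with directions $u,v$. For $i\ne j$ put
$$\sigma_{ij}=\sgn\big(u\cdot(z_i-z_j)\big)\,\sgn\big(v\cdot(z_i-z_j)\big)\in\{-1,+1\}.$$
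The pair $\{i,j\}$ is \emph{inverted} if $\sigma_{ij}=-1$. Reversing one of the two lines changes every sign.

\begin{lemma}\label{lem:threshold}
For any two oriented transversals of disjoint balls in $\R^d$, $d\ge3$, there are real numbers $\omega_i$ such that $\sigma_{ij}=\sgn(\omega_i+\omega_j)$ for all $i\ne j$.
\end{lemma}

\begin{proof}
Enlarge the balls slightly, keeping them disjoint. Both lines now meet the interior of each ball, so we can perturb them to be skew. Intersect the balls with the three-dimensional flat spanned by the lines. Shrink each ball about its center until it is tangent to one line and still meets the other. Then shrink it toward the point of tangency until it is tangent to both. Its radius stays positive, because the lines are disjoint. None of these steps changes the two orders. So we may use Lemma~\ref{lem:skew}.

Fix $i\ne j$, and put $A=\sin^2\alpha$ and $B=\sin^2\beta$. The balls are disjoint, so \eqref{eq:gap} gives
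$$tA+t^{-1}B>2+2\cos\alpha\cos\beta=A+B+(\cos\alpha+\cos\beta)^2\ge A+B .$$
That is, $(t-1)(A-t^{-1}B)>0$. In particular $t\ne1$. If $t>1$, then $tA\ge A>t^{-1}B$. If $t<1$, then $tA\le A<t^{-1}B$. By \eqref{eq:order}, $\sigma_{ij}=\sgn(t-1)$. Take $\omega_i=\log\rho_i$.
\end{proof}

\begin{corollary}\label{cor:cycle}
There are no distinct indices $i,j,k,l$ with $\sigma_{ij}=\sigma_{kl}=-1$ and $\sigma_{ik}=\sigma_{jl}=+1$.
\end{corollary}

\begin{proof}
The sum $\omega_i+\omega_j+\omega_k+\omega_l$ would be both negative and positive.
\end{proof}

\begin{definition}
A family of disjoint balls $B_1,\dots,B_n$ in $\R^d$ is \emph{critical} if $d\ge3$, $n\ge2d$, and for each $i$ the balls other than $B_i$ have an increasing transversal $\ell_i$.
\end{definition}

Fix a critical family, and let $u_i$ be the direction of $\ell_i$. Then
\begin{equation}\label{eq:incr}
u_i\cdot(z_b-z_a)>0\qquad\text{for }a<b\text{ and }i\notin\{a,b\}.
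\end{equation}
Let $K$ be the space of all $c\in\R^n$ with $\sum_ic_iu_i=0$. Its dimension is at least $n-d\ge d$. For $c\in K$ and $a<b$ put
\begin{equation}\label{eq:w}
w(c)=\sum_{c_i>0}c_iu_i=\sum_{c_i<0}|c_i|u_i,\qquad\theta_{ab}(c)=w(c)\cdot(z_b-z_a).
\end{equation}
These functions are continuous and even.

\begin{lemma}\label{lem:dependence}
The following hold for a critical family.
\begin{enumerate}[label=(\alph*)]
\item There is a vector $\nu$ with $\nu\cdot u_i>0$ for all $i$. It satisfies $\nu\cdot w(c)>0$ for all nonzero $c\in K$.
\item If $c\in K$ is nonzero, $a<b$, and $c_ac_b\ge0$, then $\theta_{ab}(c)>0$.
\item If $c\in K$ is nonzero, then some line with direction $w(c)$ meets all balls $B_i$ with $c_i\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $0$ is a convex combination of the $u_i$. By Carath\'eodory's theorem, $d+1$ of them suffice. Since $d+1\le n-2$, two indices $a<b$ are not used. Taking the product with $z_b-z_a$ contradicts \eqref{eq:incr}. So a hyperplane separates $0$ strictly from the $u_i$, and $\nu$ exists. It follows that a nonzero $c\in K$ has entries of both signs. Hence $\nu\cdot w(c)>0$.

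(b) At least one of the two sums in \eqref{eq:w} involves neither $u_a$ nor $u_b$. This sum is not empty. Apply \eqref{eq:incr} to each of its terms.

(c) Each $\ell_j$ with $c_j>0$ is an increasing transversal of the balls with $c_i\le0$. Apply Theorem~\ref{thm:convex}.
\end{proof}

The last two lemmas of this section concern unit balls.

\begin{lemma}\label{lem:four}
Let a line meet four disjoint unit balls in the order $1234$. Put
$$F=\delta_{14}+\delta_{34}-\delta_{12}-\delta_{23},\qquad G=\delta_{13}+\delta_{23}-\delta_{14}-\delta_{24}.$$
\begin{enumerate}[label=(\alph*)]
\item $\delta_{14}>\delta_{12}+\delta_{23}+\delta_{34}$. In particular $F>0$.
\item There are real numbers $s>0$, $\lambda$, $\gamma$ with $\lambda^2+\gamma^2=2\lambda$ such that
$$\delta_{12}\le s^2-2\lambda\qquad\text{and}\qquad F\ge2\big(\sqrt2\,s+\lambda-\gamma\big).$$
\item If $G\ge0$, then there are real numbers $P,Q$ such that
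$$G<4P\qquad\text{and}\qquad\delta_{14}\ge2\sqrt{2(P^2+Q^2)}+2(P^2+Q^2)-2P-2Q .$$
\end{enumerate}
\end{lemma}

\begin{proof}
Take $x_i,n_i,\eps_i$ from Lemma~\ref{lem:lift}. Put $s=x_2-x_1$, $s'=x_3-x_2$, $t=x_4-x_3$, and $m=s'+t$. These numbers are positive. By \eqref{eq:lift}, the vectors
$$X=(s,\ n_1+n_2),\qquad Y=(s',\ -n_2-n_3),\qquad Z=(t,\ n_3+n_4)$$
are forward. So is $W=Y+Z=(m,\ n_4-n_2)$. Since $X+W=(x_4-x_1,\ n_1+n_4)$, equation \eqref{eq:lift} gives
\begin{equation}\label{eq:squares}
\begin{aligned}
\lp XX&=\delta_{12}+\eps_1+\eps_2, & \lp YY&=\delta_{23}+\eps_2+\eps_3,\\
\lp ZZ&=\delta_{34}+\eps_3+\eps_4, &\qquad \lp{X+W}{X+W}&=\delta_{14}+\eps_1+\eps_4 .
\end{aligned}
\end{equation}
Put $\kappa=n_2\cdot n_4$. As $W$ is forward, $m^2\ge2-2\kappa$. By \eqref{eq:lift} for the pair $\{2,4\}$,
\begin{equation}\label{eq:m}
m^2\ge2+2\kappa+\eps_4 .
\end{equation}
Adding these two inequalities gives $m\ge\sqrt2$.

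Put $a=n_1+n_2$ and $e=\|a\|$. Then $e\le s$ and $e\le2$. We decompose $a$ along $n_2$ and along $n_4$:
$$\lambda=a\cdot n_2,\quad\gamma=\|a-\lambda n_2\|,\qquad P=a\cdot n_4,\quad Q=\|a-Pn_4\| .$$
Since $\lambda=1+n_1\cdot n_2$, we have
$$e^2=2\lambda=\lambda^2+\gamma^2=P^2+Q^2,\qquad\lp XW=sm+\lambda-P .$$

We claim that
\begin{equation}\label{eq:XW}
\lp XW\ge\sqrt2\,s+\lambda-\max(\lambda,\gamma)>0 .
\end{equation}
Write $a=\lambda n_2+\gamma f$ with a unit vector $f\perp n_2$. Put $\mu=\min(\lambda,\gamma)$ and $b=\mu(n_2+f)$. Then $\|b\|=\sqrt2\,\mu\le e\le s$ and $\|a-b\|=|\lambda-\gamma|$. Also $\|n_2+n_4\|\le m$ by \eqref{eq:m}. So
\begin{align*}
P&=b\cdot(n_2+n_4)-b\cdot n_2+(a-b)\cdot n_4\le\sqrt2\,\mu m-\mu+|\lambda-\gamma|\\
&=\sqrt2\,\mu\,(m-\sqrt2)+\max(\lambda,\gamma)\le s(m-\sqrt2)+\max(\lambda,\gamma).
\end{align*}
This is the first inequality in \eqref{eq:XW}. The second holds because $\lambda\ge0$ and $\max(\lambda,\gamma)\le e\le s$.

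(a) Expanding the last product in \eqref{eq:squares},
\begin{equation}\label{eq:d14}
\delta_{14}=\delta_{12}+\delta_{23}+\delta_{34}+2\eps_2+2\eps_3+2\lp YZ+2\lp XW .
\end{equation}
All terms on the right are nonnegative, and the last is positive.

(b) By \eqref{eq:d14}, $F\ge2\lp XW$. By \eqref{eq:squares}, $\delta_{12}\le\lp XX=s^2-2\lambda$. If $\lambda\le\gamma$, then \eqref{eq:XW} finishes the proof. If $\lambda>\gamma$, then $2\lambda=\lambda^2+\gamma^2<2\lambda^2$, so $\lambda>1$. In that case $\delta_{12}\le s^2-2$ and $F\ge2\sqrt2\,s$. So (b) holds with $(1,1)$ in place of $(\lambda,\gamma)$.

(c) By \eqref{eq:lift}, $\delta_{ij}=(x_i-x_j)^2-2-2\,n_i\cdot n_j-\eps_i-\eps_j$. Hence
$$G=-t(2s+4s'+2t)+4P-2\,a\cdot(n_3+n_4)+2\eps_4-2\eps_3 .$$
Here $|a\cdot(n_3+n_4)|\le st$, and $\eps_4\le t^2$ by \eqref{eq:lift}. So $G\le4P-4s't<4P$. As $G\ge0$, we get $0<P\le2$. Therefore
$$e^2=2\,a\cdot n_2=2P\kappa+2(a-Pn_4)\cdot n_2\le4\max(\kappa,0)+2Q .$$
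We have $\lp WW\ge\lp ZZ\ge\eps_4$. By \eqref{eq:m} we also have $\lp WW=m^2-2+2\kappa\ge4\kappa+\eps_4$. So
$$\lp WW-\eps_4\ge4\max(\kappa,0)\ge e^2-2Q .$$
Further, $2\lp XW=2sm+e^2-2P\ge2\sqrt2\,e+e^2-2P$. By \eqref{eq:squares},
$$\delta_{14}=\big(\lp XX-\eps_1\big)+2\lp XW+\big(\lp WW-\eps_4\big)\ge2\sqrt2\,e+2e^2-2P-2Q .$$
This is the required bound, since $e^2=P^2+Q^2$.
\end{proof}

\begin{lemma}\label{lem:conj}
Four disjoint unit balls in $\R^d$ cannot be met by one line in the order $1234$ and by another in the order $1342$.
\end{lemma}

\begin{proof}
Suppose they can. Let $F=\delta_{14}+\delta_{34}-\delta_{12}-\delta_{23}$. Apply Lemma~\ref{lem:four}(a),(b) to the first line. This shows $F>0$ and gives numbers $s,\lambda,\gamma$.

For the second line, the balls $1,3,4,2$ take the places of $1,2,3,4$. So its quantity $G$ is $\delta_{14}+\delta_{34}-\delta_{12}-\delta_{23}=F$, and its outer pair is $\{1,2\}$. Lemma~\ref{lem:four}(c) gives $P,Q$ with $F<4P$ and
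$$\delta_{12}\ge2\sqrt{2(P^2+Q^2)}+2(P^2+Q^2)-2P-2Q .$$
The vector $(1-\lambda+\gamma,\ 1-\lambda-\gamma)$ has length $\sqrt2$, because $\lambda^2+\gamma^2=2\lambda$. Its dot product with $(P,Q)$ is therefore at most $\sqrt{2(P^2+Q^2)}$. So
\begin{equation}\label{eq:lower}
\delta_{12}\ge2P^2+2P(\gamma-\lambda)+2Q^2-2Q(\lambda+\gamma).
\end{equation}
On the other hand, $2(\sqrt2\,s+\lambda-\gamma)\le F<4P$ gives $0<\sqrt2\,s<2P+\gamma-\lambda$. So
\begin{equation}\label{eq:upper}
\delta_{12}\le s^2-2\lambda<\tfrac12(2P+\gamma-\lambda)^2-\lambda^2-\gamma^2=2P^2+2P(\gamma-\lambda)-\tfrac12(\lambda+\gamma)^2 .
\end{equation}
Comparing \eqref{eq:lower} and \eqref{eq:upper},
$$0>2Q^2-2Q(\lambda+\gamma)+\tfrac12(\lambda+\gamma)^2=\tfrac12(2Q-\lambda-\gamma)^2,$$
which is impossible.
\end{proof}

\begin{remark}
Lemmas~\ref{lem:four} and~\ref{lem:conj} use only that $\delta_{ij}\ge0$ and that the centers have distinct projections to each line. So they, and Theorem~\ref{thm:two}, also hold in the setting of \cite{HCGY16}. There two balls may touch, and a transversal may not be tangent to them at their common point.
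\end{remark}

\section{Sign patterns}\label{sec:patterns}

We now determine which sets of pairs can be inverted. We begin with equal radii.

\begin{lemma}\label{lem:one}
Any two transversals of $n\ge4$ disjoint unit balls can be oriented so that at most one pair is inverted.
\end{lemma}

\begin{proof}
First let $n=4$, and let the first order be $1234$. Consider the two ends of the second order.

If they are $1$ and $4$, then up to reversal the second order is $1234$ or $1324$.

If they are $2$ and $3$, then $1$ and $4$ are consecutive in the second order. Lemma~\ref{lem:four}(a) gives both $\delta_{14}>\delta_{23}$ and $\delta_{23}>\delta_{14}$.

Otherwise exactly one of $1$ and $4$ is an end. Reversing the first line and renumbering if necessary, we may assume that it is $1$. Orient the second line so that it starts with $1$. Its order is then $1243$, $1342$, $1423$, or $1432$. Lemma~\ref{lem:conj} excludes $1342$. With the two lines exchanged, it excludes $1423$. For $1432$, Lemma~\ref{lem:four}(a) gives both $\delta_{14}>\delta_{12}$ and $\delta_{12}>\delta_{14}$. Only $1243$ is left. This proves the case $n=4$.

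Now let $n\ge4$ and fix any orientations. Every set of four balls contains at most one inverted pair or at least five. Two sets of different kinds cannot share three balls, since this triple would contain at most one inverted pair and at least two. Any two sets of four balls are joined by a sequence in which consecutive sets share three balls. So all sets are of the same kind. After reversing one line if necessary, they are of the first kind. Any two pairs lie in a common set of four balls, so at most one pair is inverted.
\end{proof}

For arbitrary radii we combine Corollary~\ref{cor:cycle} with the signs of a dependence. A \emph{star} is a nonempty set of pairs $(a,b)$, $a<b$, that all have the same first entry or all have the same second entry. For a critical family and $c\in K$ put
$$I(c)=\{(a,b):a<b,\ \theta_{ab}(c)<0\}.$$

\begin{lemma}\label{lem:star}
Let $c\in K$ be nonzero, and suppose that the critical family has a transversal $\ell$ with direction $w(c)$. Then $I(c)$ is empty or a star.
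\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dependence}(b), $c_ac_b<0$ for all $(a,b)\in I(c)$. Suppose that two pairs of $I(c)$ have no common index. Write them as $\{i,j\}$ and $\{k,l\}$ with $c_i,c_k>0$ and $c_j,c_l<0$. The line $\ell$ meets these two pairs in decreasing order. By Lemma~\ref{lem:dependence}(b) it meets $\{i,k\}$ and $\{j,l\}$ in increasing order. Let $h$ be a fifth index. Then $\ell$ and $\ell_h$ are two transversals of $B_i,B_j,B_k,B_l$ that contradict Corollary~\ref{cor:cycle}.

Suppose next that $(a,b),(b,b')\in I(c)$. Then $c_ac_{b'}>0$ and $\theta_{ab'}(c)=\theta_{ab}(c)+\theta_{bb'}(c)<0$. This contradicts Lemma~\ref{lem:dependence}(b).

So any two pairs of $I(c)$ have the same first entry or the same second entry. If $I(c)$ contains $(a,b)$ and $(a,b')$ with $b\ne b'$, then every other pair has the first entry $a$, since its second entry cannot equal both $b$ and $b'$. If not, all pairs have the same second entry.
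\end{proof}

\begin{theorem}\label{thm:critical}
Every critical family has an increasing transversal.
\end{theorem}

We prove this in Section~\ref{sec:parity}, after deducing the two main results.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Scale the radii to $1$. By Lemma~\ref{lem:one}, two distinct geometric permutations can be oriented so that they differ in exactly one pair. The two balls of this pair are then consecutive. Suppose there are three geometric permutations. Orient the second and the third so that each differs from the first in one pair. Then they differ from each other in exactly two pairs. But by Lemma~\ref{lem:one} this number is at most $1$ or at least $\binom n2-1\ge5$.

For an example with two, take the centers $(0,\pm(1+\eps))$ and $(3k,0)$, $k=1,\dots,n-2$, in a coordinate plane. Two lines through the origin in this plane are tangent to the first two balls, and they meet these two balls in opposite orders. For small $\eps>0$ both lines then meet all the other balls in the order of $k$.
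\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hadwiger}]
We use induction on $n$. For $n\le2d-1$ there is nothing to prove. For $n\ge2d$ the family is critical by the induction hypothesis, and Theorem~\ref{thm:critical} applies. By \cite[Theorem~1 and its proof]{CGH09}, there are $2d-1$ disjoint congruent balls in $\R^d$ without a transversal, numbered so that every $2d-2$ of them have an increasing transversal. So the constant cannot be lowered.
\end{proof}

\section{The parity argument}\label{sec:parity}

The Borsuk--Ulam theorem gives a zero of an odd map. The next lemma says something about where such a zero lies. We use two properties of the Brouwer degree \cite[Chapter~1]{Dei85}. The degree does not change under a homotopy that has no zeros on the boundary. A map on a ball whose restriction to the boundary is odd and has no zeros has odd degree.

\begin{lemma}\label{lem:parity}
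Let $S$ be the unit sphere in $\R^{m+1}$, $m\ge2$, and let $g:S\to\R^m$ be continuous and odd. Let $R_1,\dots,R_k$ be open subsets of $S$ with $R_j\cap(-R_j)=\varnothing$. Suppose that for each $j$ there is a continuous map $h_j:\overline{R_j}\to\R^m\setminus\{0\}$ such that the segment from $g(c)$ to $h_j(c)$ misses $0$ for all $c\in\partial R_j$. Then $g$ has a zero $c$ for which the number of indices $j$ with $c\in R_j\cup(-R_j)$ is even.
\end{lemma}

\begin{proof}
Call this number $N(c)$, and suppose it is odd at every zero of $g$. No zero lies on $\partial R_j$ or on $-\partial R_j$. So $N$ is odd on a neighborhood $U$ of the set of zeros.

Approximate $g$ uniformly by a smooth odd map $\tilde g$ for which $0$ is a regular value. To do so, take the odd part of a smooth approximation and add a small linear map. By Sard's theorem almost every linear map will do. If $\tilde g$ is close enough to $g$, then its zeros lie in $U$, and the hypothesis on segments holds for $\tilde g$ as well. The zeros of $\tilde g$ form a finite set $T=-T$.

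On $R_j$ the maps $\tilde g$ and $h_j$ have the same degree, and $h_j$ has no zeros. So $|T\cap R_j|$ is even. Choose an equator of $S$ that misses $T$. On each of its two hemispheres $\tilde g$ has odd degree. So $T$ consists of an odd number of pairs $\pm c$. Each pair contributes the odd number $N(c)$ to $\sum_j|T\cap R_j|$. This sum is therefore both even and odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Let $\eps>0$ be so small that the balls $B_i'$ with centers $z_i$ and radii $r_i'=r_i+\eps$ are disjoint. They form a critical family with the same lines $\ell_i$, and hence the same $K$, $w$, and $\theta_{ab}$. It is enough to find an increasing transversal of the $B_i'$ for every such $\eps$. Indeed, as $\eps\to0$ a subsequence of these lines converges to a transversal of the $B_i$. Its direction $u$ satisfies $u\cdot z_1\le\dots\le u\cdot z_n$, and these numbers are distinct.

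Let $S$ be the unit sphere of a $d$-dimensional subspace of $K$. Take $\nu$ from Lemma~\ref{lem:dependence}(a) and put $H=\nu^\perp$. Both $S$ and $H$ have dimension $d-1$. For $c\in S$, every line with direction $w(c)$ meets $H$ in one point.

\emph{The odd map.} There is a continuous map $p:S\to H$ such that
\begin{equation}\label{eq:p}
\text{the line }p(c)+\R w(c)\text{ meets }B_i'\text{ whenever }c_i\le0 .
\end{equation}
To see this, use Lemma~\ref{lem:dependence}(c) to choose for each $c\in S$ a point $q_c\in H$ such that $q_c+\R w(c)$ meets all $B_i$ with $c_i\le0$. If $c'$ is close to $c$, then $c_i'\le0$ implies $c_i\le0$, and the line $q_c+\R w(c')$ meets $B_i'$ for all these $i$. So the constant map $q_c$ satisfies \eqref{eq:p} near $c$. For a fixed point of $S$, the values allowed by \eqref{eq:p} form a convex subset of $H$. So a partition of unity joins the constant maps into a map $p$.

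Put $g(c)=p(c)-p(-c)$. This map is odd. If $g(c)=0$, then the lines \eqref{eq:p} for $c$ and $-c$ coincide, because $w$ is even. This line meets all the balls $B_i'$. It is increasing if $I(c)=\varnothing$.

\emph{The regions.} For each star $E$ define the open set
$$R_E=\{c\in S:\ c_a>0\text{ and }\theta_{ab}(c)<0\text{ for all }(a,b)\in E\}.$$
It is disjoint from $-R_E$. By Lemma~\ref{lem:dependence}(b),
\begin{equation}\label{eq:closure}
c_a>0>c_b\quad\text{and}\quad\theta_{ab}(c)\le0\qquad\text{for }c\in\overline{R_E}\text{ and }(a,b)\in E .
\end{equation}
So at every point of $\partial R_E$ we have $\theta_{ab}(c)=0$ for some $(a,b)\in E$. If $E\subseteq I(c)$, then $c_ac_b<0$ for all $(a,b)\in E$. As $E$ is a star, these numbers $c_a$ all have the same sign. Hence
\begin{equation}\label{eq:member}
c\in R_E\cup(-R_E)\quad\text{if and only if}\quad E\subseteq I(c).
\end{equation}

Suppose that every index occurs in a pair of $E$. We claim that $R_E$ is empty. Let $k$ be the index common to all pairs. By \eqref{eq:closure}, on $\overline{R_E}$ the sign of $c_k$ is opposite to that of all other entries. So $w(c)=|c_k|u_k$ there, and each $\theta_{ab}$ has constant sign on $\overline{R_E}$. If $R_E$ is not empty, this sign is negative for all $(a,b)\in E$. Then $\partial R_E=\varnothing$. But $S$ is connected and $R_E\ne S$. This proves the claim.

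Now let $R_E\ne\varnothing$, and choose an index $i$ that occurs in no pair of $E$. For $c\in\overline{R_E}$ put
$$h_E(c)=u_i-\frac{\nu\cdot u_i}{\nu\cdot w(c)}\,w(c)\in H .$$
By \eqref{eq:incr} and \eqref{eq:closure},
\begin{equation}\label{eq:h}
h_E(c)\cdot(z_b-z_a)>0\qquad\text{for all }(a,b)\in E .
\end{equation}
In particular $h_E$ has no zeros. Let $c\in\partial R_E$. Take $(a,b)\in E$ with $\theta_{ab}(c)=0$, and let $e$ be the unit vector in the direction of $z_b-z_a$. Then $e\perp w(c)$. Since $c_b<0<c_a$, the line \eqref{eq:p} for $c$ meets $B_b'$, and the line for $-c$ meets $B_a'$. So $p(c)\cdot e\ge z_b\cdot e-r_b'$ and $p(-c)\cdot e\le z_a\cdot e+r_a'$. Hence
$$g(c)\cdot e\ge\|z_b-z_a\|-r_a'-r_b'>0 .$$
Together with \eqref{eq:h}, this shows that the segment from $g(c)$ to $h_E(c)$ misses $0$.

\emph{The count.} Apply Lemma~\ref{lem:parity} to $g$ and the sets $R_E$. By \eqref{eq:member}, it gives a zero $c$ of $g$ such that $I(c)$ contains an even number of stars. By Lemma~\ref{lem:star}, applied to the balls $B_i'$, the set $I(c)$ is empty or a star. So it contains exactly $2^{|I(c)|}-1$ stars. This number is even only if $I(c)=\varnothing$. The line $p(c)+\R w(c)$ is then an increasing transversal of the $B_i'$.
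\end{proof}

\end{document}
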